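\documentclass[reqno,11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[A short proof of the non-relativistic limit]{A short proof of the
non-relativistic limit of scattering states for the short-range Vlasov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong and Pankavich proved that the small-data scattering states of the
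relativistic Vlasov equation with a short-range potential converge to the
non-relativistic ones at the rate $c^{-2}$. We give a short, self-contained
proof. The force field is the fixed point of a contraction, global in time,
which depends Lipschitz continuously on $c^{-2}$. Thus the inequality that
constructs the solutions also yields the convergence of their fields, wave
operators and scattering states.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the dependence on the speed of light $c\in[1,\infty]$ of
solutions $f_c(t,x,p)\geq0$, with $t\geq0$ and $x,p\in\R^3$, to the Vlasov
equation
\begin{equation}\label{eq:V}
\left.
\begin{aligned}
\partial_tf_c+v_c(p)\cdot\nabla_xf_c+E_c\cdot\nabla_pf_c&=0,\\
f_c(0)&=f^0.
\end{aligned}
\right\}
\end{equation}
In terms of the parameter $\eps=c^{-2}\in[0,1]$, the velocity is
\[
v_c(p)=\frac{p}{\gamma_c(p)},\qquad \gamma_c(p)=\sqrt{1+\eps|p|^2},
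\]
so $c=\infty$ is the non-relativistic case. The particles generate the force
\begin{equation}\label{eq:E}
E_c(t,x)=\beta\iint_{\R^6}\nabla w(x-y)f_c(t,y,p)\,dp\,dy,
\qquad\beta\in\{-1,0,1\}.
\end{equation}
Our hypothesis on the potential is that, for some $\alpha\in(1,2)$ and
$C,R_0>0$,
\begin{equation}\label{eq:w}
\nabla w\in L^1_{\mathrm{loc}}(\R^3),\qquad
|\nabla w(x)|\leq C|x|^{-\alpha-1}\quad\text{for }|x|\geq R_0.
\end{equation}
The Riesz potential $|x|^{-\alpha}$ and the Yukawa potential are examples.

We write $z=(x,p)$ and $\jb{p}=(1+|p|^2)^{1/2}$. For a function $h$ on phase
space, $\nabla h$ is the gradient in $z$. Fix $m>3$ and set
\[
\|h\|_k=\big\|\jb{x}^m\jb{p}^kh\big\|_{L^\infty(\R^6)},\qquad
N(h)=\|h\|_7+\|\nabla h\|_8.
\]
Constants implicit in $\lesssim$ may depend on $w$, $\alpha$ and $m$, but not on
time, the speed of light or the initial data. The characteristics
$(\cX_c,\cP_c)(t,z)$ are defined by
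\begin{equation}\label{eq:char}
\partial_t\cX_c=v_c(\cP_c),\qquad\partial_t\cP_c=E_c(t,\cX_c),\qquad
(\cX_c,\cP_c)(0,z)=z.
\end{equation}
We call $f_c$ a solution if $f_c(t,\cX_c,\cP_c)=f^0$ and if, on every strip
$[0,T]\times\R^3$, its field \eqref{eq:E} is continuous, bounded and uniformly
Lipschitz in $x$. For $C^1$ data the solutions below are classical
(Remark~\ref{rem:classical}).

The small data theory goes back to the work of Bardos and Degond \cite{BD} on the
Vlasov--Poisson system; see Wang \cite{Wang} for the relativistic case. For
$c=\infty$, scattering was studied by Huang and Kwon \cite{HK} for Riesz
potentials and by Iacobelli, Rossi and Widmayer \cite{IRW} for screened ones. The
limit $c\to\infty$ on bounded time intervals is classical, even for the
Vlasov--Maxwell system \cite{Degond,Schaeffer}. The convergence of the scattering
states of \eqref{eq:V} is due to Hong and Pankavich \cite{HP}, whose proof is the
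only earlier one we know. Their wave operator method has since been applied to
long-range potentials \cite{HP2} and to the semiclassical limit of Hartree
scattering states \cite{HH}. Our aim is to prove the main theorem of \cite{HP}
more simply.

\subsection{Outline of results}

The first two theorems provide the solutions and scattering states to be
compared. We prove them as well, so that no result of \cite{HP} is used.

\begin{theorem}[Small data solutions]\label{T1}
There is $\eta_*>0$ such that, if $f^0\geq0$ and $\eta:=N(f^0)\leq\eta_*$, then
\eqref{eq:V} has exactly one global solution for each $c\in[1,\infty]$. Its field
obeys
\[
(1+t)^{\alpha+1}\|E_c(t)\|_{L^\infty}
+(1+t)^{\alpha+2}\|\nabla_xE_c(t)\|_{L^\infty}\lesssim\eta.
\]
\end{theorem}

The \emph{profile} of this solution and its \emph{finite-time wave operator} are
\begin{equation}\label{eq:gW}
\begin{aligned}
g_c(t,x,p)&=f_c\big(t,x+tv_c(p),p\big),\\
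\cW_c(t)z&=\big(\cX_c-tv_c(\cP_c),\cP_c\big)(t,z).
\end{aligned}
\end{equation}

\begin{theorem}[Scattering]\label{T2}
In the setting of Theorem~\ref{T1}, the maps $\cW_c(t)$ converge uniformly as
$t\to\infty$ to a continuous map $\cW_c^+$. The profiles converge uniformly to a
non-negative $f_c^+\in L^1(\R^6)$, and
\[
\|g_c(t)-f_c^+\|_{L^1}\lesssim\eta(1+t)^{1-\alpha}\|\nabla f^0\|_{L^1}.
\]
\end{theorem}

The main theorem says that all of these objects are Lipschitz in $c^{-2}$.

\begin{theorem}[Non-relativistic limit]\label{T3}
In the setting of Theorem~\ref{T1}, let $c,c'\in[1,\infty]$ and
$\kappa=|c^{-2}-(c')^{-2}|$. Then, for all $t\geq0$ and $z=(x,p)\in\R^6$,
\begin{align}
\|f_c^+-f_{c'}^+\|_{L^1}+\|g_c(t)-g_{c'}(t)\|_{L^1}
&\lesssim\eta\kappa\big\|\jb{p}^3\nabla f^0\big\|_{L^1},\label{eq:main-f}\\
\|E_c(t)-E_{c'}(t)\|_{L^\infty}
&\lesssim\eta\kappa(1+t)^{-\alpha-1},\label{eq:main-E}\\
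|\cW_c^+z-\cW_{c'}^+z|+|\cW_c(t)z-\cW_{c'}(t)z|
&\lesssim\eta\kappa\jb{p}^3.\label{eq:main-W}
\end{align}
In particular,
\[
\|f_c^+-f_\infty^+\|_{L^1}\lesssim\frac{1}{c^2}
\big\|\jb{p}^3\nabla f^0\big\|_{L^1}.
\]
\end{theorem}

\begin{remark}
The case $c'=\infty$ contains \cite[Theorem 1.3]{HP}, including the estimates for
fields and flows in \cite[Proposition 5.1]{HP}. There the larger quantity
$\|f^0\|_8+\|\nabla f^0\|_9$ is assumed small. Local integrability of $\nabla w$,
which gives meaning to \eqref{eq:E}, is implicit in \cite{HP}: Lemma 2.4 of that
paper uses the bound on $\nabla w$ at every $x\neq0$.
\end{remark}

\begin{remark}
In \cite[Theorem 1.2]{HP} the rate of scattering is stated as $(1+t)^{-\alpha}$.
It is derived from $\int_t^\infty s\|E_c(s)\|_{L^\infty}\,ds$, for which the
decay of the field gives $(1+t)^{1-\alpha}$. We claim only the latter rate, which
also appears in \cite[Remark 2.4]{HH} for $c=\infty$. The non-relativistic limit
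involves neither rate.
\end{remark}

\subsection{Outline of the proofs}

As in \cite{BD}, we transport $f^0$ by a prescribed field $E$ and let $\cT_cE$ be
the field that the resulting distribution generates. In the norm
\[
\|E\|_*=\sup_{t\geq0}\,(1+t)^{\alpha+1}\|E(t)\|_{L^\infty}
\]
we show that
\begin{equation}\label{eq:contraction}
\|\cT_cE-\cT_{c'}E'\|_*\leq C_1\eta\big(\kappa+\|E-E'\|_*\big).
\end{equation}
For $c=c'$ this constructs the global solution. Applied to two fixed points, it
gives \eqref{eq:main-E}.

The obstacle to \eqref{eq:contraction} is that differentiating
$h(x-tv_c(p),p)$ in $\eps$ produces a factor of $t$. However, varying $\eps$ has
the same effect on the velocity as moving $p$ along a fixed cubic vector field:
\[
\big(\partial_\eps+\tfrac12|p|^2p\cdot\nabla_p\big)v_c=0.
\]
After integration by parts, the field $\cF_c(t)h$ generated by a profile $h$
therefore satisfies
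\[
\partial_\eps\cF_c(t)h=\cF_c(t)\big[\nabla_p\cdot(\tfrac12|p|^2p\,h)\big],
\]
with no factor of $t$. The same computation gives the extra decay of
$\nabla_xE_c$. The other half of the proof is Duhamel's formula for the transport
equation of the profile, whose coefficients are integrable in time.

Working with the profile equation is standard; see \cite{IPWW,IRW}. Trading
$t\nabla_x$ for $\nabla_p$ under a momentum integral is familiar from the vector
field method \cite{Smulevici}, and is done in \cite[Lemma 5.3]{HP} along the
segment from $p$ to $v_c(p)$. The wave operators, the type of weighted norm and
the dispersive estimate in Lemma~\ref{lem:disp} are also taken from \cite{HP}.
What we add is the identity in $\eps$ and the reduction of all three theorems to
\eqref{eq:contraction} and its proof. This removes several stages of \cite{HP}:
the local construction and its continuation, the separate analysis of the density
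gradient, the interpolated velocity, and the three interpolations between wave
operators. We never need $\cW_c(t)$ to be $C^1$-close to the identity, and we
neither invert nor differentiate $\cW_c^+$.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} estimates the field generated by a given profile, and
Section~\ref{sec:profile} estimates the profile transported by a given field.
Section~\ref{sec:fixed} combines the two and proves Theorems~\ref{T1}
and~\ref{T2}. Theorem~\ref{T3} is deduced in Section~\ref{sec:limit}.

\section{Preliminaries}\label{sec:prelim}

We omit the subscript $c$ when only one speed of light is involved.

\subsection{Properties of the relativistic velocity}

The map $v$ is injective, with inverse $q\mapsto q(1-\eps|q|^2)^{-1/2}$. Its
derivative
\[
\bA:=\nabla_pv=\gamma^{-1}(I-\eps\,v\otimes v)
\]
acts as $\gamma^{-3}$ on $p$ and as $\gamma^{-1}$ on $p^\perp$. Since
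$1\leq\gamma\leq\jb{p}$, it follows that
\begin{equation}\label{eq:det}
\det\bA=\gamma^{-5}\geq\jb{p}^{-5},\qquad
\bA^{-1}=\gamma(I+\eps\,p\otimes p).
\end{equation}
Define $\xi_0=\frac12|p|^2p$ and $\xi_j=\gamma(e_j+\eps p_jp)$ for $j=1,2,3$. As
$\partial_\eps v=-\frac12\gamma^{-3}|p|^2p$, we have
\begin{equation}\label{eq:xi}
\bA\xi_0=-\partial_\eps v,\qquad\bA\xi_j=e_j\quad(j=1,2,3).
\end{equation}
From $\nabla_p\gamma=\eps v$, $\eps|v|^2\leq1$ and $\eps\leq1$ we obtain, for
$0\leq j\leq3$,
\begin{equation}\label{eq:symbols}
|\bA|+|\nabla_p\bA|\lesssim1,\qquad|\xi_j|\lesssim\jb{p}^3,\qquad
|\nabla_p\xi_j|\lesssim\jb{p}^2.
\end{equation}
The first identity in \eqref{eq:xi} and its $p$-derivative then give
\begin{equation}\label{eq:deps}
|\partial_\eps v|+|\partial_\eps\bA|\lesssim\jb{p}^3.
\end{equation}

\subsection{Basic inequalities}

A distribution whose profile at time $t$ is $h(x,p)$ generates the field
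\[
\cF_c(t)h\,(x)=\beta\iint_{\R^6}\nabla w(x-y)\,h\big(y-tv_c(p),p\big)\,dp\,dy.
\]

\begin{lemma}[Dispersion]\label{lem:disp}
If $\|h\|_5<\infty$, then this integral converges absolutely and
\[
\|\cF_c(t)h\|_{L^\infty}\lesssim(1+t)^{-\alpha-1}\|h\|_5.
\]
\end{lemma}

\begin{proof}
It suffices to bound $|\nabla w|*\sigma$, where
\[
\sigma(y)=\int_{\R^3}\jb{y-tv(p)}^{-m}\jb{p}^{-5}\,dp.
\]
Clearly $\|\sigma\|_{L^1}+\|\sigma\|_{L^\infty}\lesssim1$. By \eqref{eq:det}, the
substitution $q=v(p)$ also gives
$\sigma(y)\leq\int\jb{y-tq}^{-m}dq\lesssim t^{-3}$. Splitting the convolution at
the radius $R=R_0(1+t)$ and using \eqref{eq:w}, we get
\[
|\nabla w|*\sigma\lesssim R^{2-\alpha}\|\sigma\|_{L^\infty}
+R^{-\alpha-1}\|\sigma\|_{L^1}\lesssim(1+t)^{-\alpha-1}.\qedhere
\]
\end{proof}

\begin{lemma}[Derivatives of the field]\label{lem:deriv}
If $N(h)<\infty$, then $\cF h=\cF_c(t)h\,(x)$ is a Lipschitz function of
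$(t,x,\eps)$, and
\[
|\partial_t\cF h|+(1+t)|\nabla_x\cF h|+|\partial_\eps\cF h|
\lesssim(1+t)^{-\alpha-1}N(h).
\]
\end{lemma}

\begin{proof}
The mollifications of $h$ converge to $h$ in $\|\cdot\|_5$ and have $N$-norm
$\lesssim N(h)$. By Lemma~\ref{lem:disp}, we may thus assume $h\in C^1$. The chain
rule gives
\begin{equation}\label{eq:chain}
\begin{gathered}
\partial_t\cF h=-\cF[v\cdot\nabla_xh],\qquad
\partial_{x_j}\cF h=\cF[\partial_{x_j}h],\\
\partial_\eps\cF h=-t\,\cF[\partial_\eps v\cdot\nabla_xh].
\end{gathered}
\end{equation}
Each bracket has $\|\cdot\|_5$-norm $\lesssim N(h)$, so Fubini's theorem
justifies these identities in integrated form. Next, for $0\leq j\leq3$,
\[
\nabla_p\cdot\big[\xi_j(p)\,h(y-tv(p),p)\big]
=\big[\nabla_p\cdot(\xi_jh)-t\,\bA\xi_j\cdot\nabla_xh\big](y-tv(p),p).
\]
The left side has zero integral in $p$, because $\xi_jh=O(\jb{p}^{-4})$. Hence
$t\,\cF[\bA\xi_j\cdot\nabla_xh]=\cF[\nabla_p\cdot(\xi_jh)]$. By \eqref{eq:xi} and
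\eqref{eq:chain}, this says that
\begin{equation}\label{eq:key}
\partial_\eps\cF h=\cF[\nabla_p\cdot(\xi_0h)],\qquad
t\,\partial_{x_j}\cF h=\cF[\nabla_p\cdot(\xi_jh)]\quad(j=1,2,3).
\end{equation}
By \eqref{eq:symbols}, $\|\nabla_p\cdot(\xi_jh)\|_5\lesssim N(h)$. Now apply
Lemma~\ref{lem:disp} to \eqref{eq:key} and to the first line of
\eqref{eq:chain}.
\end{proof}

\section{Profile formulation}\label{sec:profile}

For $\delta\geq0$, let $\cB_\delta$ be the set of continuous fields
$E:[0,\infty)\times\R^3\to\R^3$ such that
\begin{equation}\label{eq:ball}
|E(t,x)|\leq\frac{\delta}{(1+t)^{\alpha+1}},\qquad
|E(t,x)-E(t,y)|\leq\frac{\delta\,|x-y|}{(1+t)^{\alpha+2}}.
\end{equation}
These conditions pass to uniform limits, so $\cB_\delta$ is complete for
$\|\cdot\|_*$. In this section $\delta\leq1$ and $N(f^0)<\infty$.

\subsection{The transport equation for the profile}

Given $c$ and $E\in\cB_\delta$, solve \eqref{eq:char} with $E$ in place of $E_c$,
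transport $f^0$ along the characteristics, and define $g$ and $\cW$ by
\eqref{eq:gW}. Then
\begin{equation}\label{eq:transport}
g(t,\cW(t)z)=f^0(z).
\end{equation}
The map $\cW(t)$ is the flow of the Lipschitz, divergence-free field
$(v(p),E(t,x))$ followed by a shear. By Liouville's theorem it is a
measure-preserving bijection. Differentiating \eqref{eq:gW} shows that
$\partial_t\cW=b(t,\cW)$, where
\[
b(t,x,p)=\Big(-t\,\bA(p)E\big(t,x+tv(p)\big),\ E\big(t,x+tv(p)\big)\Big).
\]
By \eqref{eq:symbols} and \eqref{eq:ball},
\begin{equation}\label{eq:b}
\begin{aligned}
\|b(t)\|_{W^{1,\infty}}
&\lesssim(1+t)\|E(t)\|_{L^\infty}+(1+t)^2\|\nabla_xE(t)\|_{L^\infty}\\
&\lesssim\delta(1+t)^{-\alpha}.
\end{aligned}
\end{equation}

Let $g'$, $\cW'$ and $b'$ correspond to a second speed $c'$ and a second field
$E'\in\cB_\delta$, with the same $f^0$. Put $\kappa=|c^{-2}-(c')^{-2}|$. Changing
first the field and then the speed of light, we find
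\begin{align*}
|b-b'|&\lesssim(1+t)\|(E-E')(t)\|_{L^\infty}
+t\,|\bA_c-\bA_{c'}|\,\|E'(t)\|_{L^\infty}\\
&\quad+t(1+t)\,|v_c-v_{c'}|\,\|\nabla_xE'(t)\|_{L^\infty}.
\end{align*}
Therefore \eqref{eq:deps} and \eqref{eq:ball} give
\begin{equation}\label{eq:db}
|(b-b')(t,z)|\lesssim\jb{p}^3
\Big((1+t)\|(E-E')(t)\|_{L^\infty}+\delta\kappa(1+t)^{-\alpha}\Big).
\end{equation}
Since $\alpha>1$, the integral of the last factor over $[0,t]$ is at most a
constant times
\[
D(t):=\delta\kappa+\int_0^t(1+s)\|(E-E')(s)\|_{L^\infty}\,ds.
\]

\subsection{Weighted estimates}

\begin{proposition}[Bounds and stability for the profile]\label{prop:profile}
Let $\|h\|_Y=\|\jb{x}^a\jb{p}^kh\|_{L^r(\R^6)}$, where $0\leq a\leq m$,
$0\leq k\leq8$ and $r\in\{1,\infty\}$. Then, for $0\leq s\leq t$,
\begin{gather}
\|g(t)\|_Y\lesssim\|f^0\|_Y,\qquad
\|\nabla g(t)\|_Y\lesssim\|\nabla f^0\|_Y,\label{eq:g-bound}\\
\|g(t)-g(s)\|_Y\lesssim\delta\,\|\nabla f^0\|_Y
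\int_s^t(1+\tau)^{-\alpha}\,d\tau.\label{eq:g-time}
\end{gather}
Moreover, for $k\leq5$,
\begin{align}
\|g(t)-g'(t)\|_Y&\lesssim D(t)\,\big\|\jb{p}^3\nabla f^0\big\|_Y,
\label{eq:g-diff}\\
|\cW(t)z-\cW'(t)z|&\lesssim D(t)\jb{p}^3.\label{eq:W-diff}
\end{align}
\end{proposition}

\begin{proof}
The right side of \eqref{eq:b} is integrable in time. Hence
$|\cW(t)z-z|\lesssim1$, and by Gr\"onwall's inequality both $\cW(t)$ and
$\cW(t)^{-1}$ have Lipschitz constant $\lesssim1$. A bounded displacement changes
the weight by a bounded factor, and $\cW(t)$ preserves measure, so
\begin{equation}\label{eq:comp}
\|h\|_Y\lesssim\|h\circ\cW(t)\|_Y\lesssim\|h\|_Y.
\end{equation}
As $g(t)=f^0\circ\cW(t)^{-1}$, this proves \eqref{eq:g-bound}. The function $g$
is Lipschitz in $(t,z)$, and differentiating \eqref{eq:transport} gives
\[
\partial_tg+b\cdot\nabla g=0\quad\text{almost everywhere}.
\]
Integrating in time and using \eqref{eq:b} and \eqref{eq:g-bound} yields
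\eqref{eq:g-time}.

The difference $g'-g$ vanishes at $t=0$ and satisfies
$(\partial_t+b\cdot\nabla)(g'-g)=(b-b')\cdot\nabla g'$ almost everywhere. Because
$(s,z)\mapsto(s,\cW(s)z)$ preserves measure, we may integrate along almost every
trajectory:
\[
(g'-g)(t,\cW(t)z)=\int_0^t\big((b-b')\cdot\nabla g'\big)(s,\cW(s)z)\,ds.
\]
Taking norms and using \eqref{eq:comp} and \eqref{eq:db}, we obtain
\[
\|g(t)-g'(t)\|_Y\lesssim D(t)\sup_{s\leq t}\big\|\jb{p}^3\nabla g'(s)\big\|_Y.
\]
Now \eqref{eq:g-bound} for $g'$, with $k+3$ in place of $k$, gives
\eqref{eq:g-diff}. Finally,
\[
|\partial_t(\cW-\cW')|\leq|(b-b')(t,\cW)|
+\|\nabla b'(t)\|_{L^\infty}|\cW-\cW'|.
\]
Since $|\cW(t)z-z|\lesssim1$, the bound \eqref{eq:W-diff} follows from
\eqref{eq:b}, \eqref{eq:db} and Gr\"onwall's inequality.
\end{proof}

\section{Uniform bounds and scattering}\label{sec:fixed}

\subsection{Global existence and uniqueness}

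With $g$ the profile associated with $c$ and $E$, define
\[
(\cT_cE)(t)=\cF_c(t)g(t).
\]
The distribution transported by $E$ solves \eqref{eq:V}--\eqref{eq:E} exactly
when $\cT_cE=E$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $E,E'\in\cB_\delta$ with $\delta\leq1$. By \eqref{eq:g-bound},
$N(g(t))\lesssim\eta$, and by \eqref{eq:g-time}, $t\mapsto g(t)$ is continuous in
$\|\cdot\|_5$. Lemmas~\ref{lem:disp} and~\ref{lem:deriv} therefore show that
$\cT_cE\in\cB_{C_0\eta}$, with $C_0$ independent of $c$ and $\delta$. Next, write
\[
(\cT_cE-\cT_{c'}E')(t)
=\cF_c(t)\big[g(t)-g'(t)\big]+\big(\cF_c(t)-\cF_{c'}(t)\big)g'(t).
\]
We bound the first term by Lemma~\ref{lem:disp} and \eqref{eq:g-diff} with
$\|\cdot\|_Y=\|\cdot\|_5$, and the second by the estimate on $\partial_\eps\cF$
in Lemma~\ref{lem:deriv}. The result is
\begin{equation}\label{eq:volterra}
(1+t)^{\alpha+1}\|(\cT_cE-\cT_{c'}E')(t)\|_{L^\infty}
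\lesssim\eta\big(D(t)+\kappa\big).
\end{equation}
Since
\begin{equation}\label{eq:D}
D(t)\leq\delta\kappa+\frac{\|E-E'\|_*}{\alpha-1},
\end{equation}
this proves \eqref{eq:contraction}, with $C_1$ independent of $c$, $c'$ and
$\delta$.

Choose $\eta_*$ with $C_0\eta_*\leq1$ and $C_1\eta_*\leq\frac12$, and from now on
take $\delta=C_0\eta$. Each $\cT_c$ is then a contraction of $\cB_\delta$. Its
fixed point $E_c$ gives a global solution with the stated decay.

Let $E'$ be the field of any other solution with the same $c$ and $f^0$, and fix
$T>0$. On $[0,T]$, both $E_c$ and $E'$ satisfy \eqref{eq:ball} with some finite
$\delta_T$ in place of $\delta$. Our estimates at time $t$ involve the fields
only on $[0,t]$, and the condition $\delta\leq1$ served only to make the
constants uniform. Thus \eqref{eq:volterra} with $\kappa=0$ gives
\[
\|(E_c-E')(t)\|_{L^\infty}\leq C_T\int_0^t\|(E_c-E')(s)\|_{L^\infty}\,ds,
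\qquad0\leq t\leq T.
\]
By Gr\"onwall's inequality $E'=E_c$, so the two solutions coincide.
\end{proof}

\begin{remark}\label{rem:classical}
The density $\rho_c=\int g_c(t,x-tv_c(p),p)\,dp$ has gradient bounded in
$L^1\cap L^\infty$ by \eqref{eq:g-bound}, and $\nabla w\in L^1+L^2$. Hence
$\nabla_xE_c=\beta\nabla w*\nabla_x\rho_c$ has a modulus of continuity in $x$
that is independent of $t$. It is then the uniform limit of the difference
quotients of $E_c$, and so is continuous in $(t,x)$. Consequently the
characteristic flow is $C^1$, and $f_c$ is a classical solution whenever
$f^0\in C^1$.
\end{remark}

\subsection{Scattering}

\begin{proof}[Proof of Theorem~\ref{T2}]
By \eqref{eq:b}, $|\cW_c(t)z-\cW_c(s)z|\lesssim\eta(1+s)^{1-\alpha}$ for
$s\leq t$, so $\cW_c(t)$ converges uniformly to a continuous map. By
\eqref{eq:g-time}, the non-negative functions $g_c(t)$ are Cauchy in $L^1$ and in
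$L^\infty$. Call their limit $f_c^+$. Letting $t\to\infty$ in \eqref{eq:g-time}
gives the rate.
\end{proof}

\section{Non-relativistic limit for solutions and scattering states}
\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{T3}]
Apply \eqref{eq:contraction} to the fixed points $E=E_c$ and $E'=E_{c'}$:
\[
\|E_c-E_{c'}\|_*\leq C_1\eta\kappa+\tfrac12\|E_c-E_{c'}\|_*.
\]
Thus $\|E_c-E_{c'}\|_*\leq2C_1\eta\kappa$, which is \eqref{eq:main-E}. By
\eqref{eq:D}, it follows that $D(t)\lesssim\eta\kappa$ for all $t$. Now
\eqref{eq:g-diff} with $Y=L^1$ and \eqref{eq:W-diff} read
\begin{align*}
\|g_c(t)-g_{c'}(t)\|_{L^1}&\lesssim\eta\kappa\big\|\jb{p}^3\nabla f^0\big\|_{L^1},\\
|\cW_c(t)z-\cW_{c'}(t)z|&\lesssim\eta\kappa\jb{p}^3.
\end{align*}
The constants do not depend on $t$, so by Theorem~\ref{T2} both bounds pass to
the limit $t\to\infty$. This proves \eqref{eq:main-f} and \eqref{eq:main-W}.
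\end{proof}

\end{document}
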